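\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\trd}{tr.deg.}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title[Elimination for difference-differential equations]{Elimination for partial difference-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
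\begin{abstract}
We prove that holomorphic germs on $\CC^n$ are flat over the ring of entire quotients of exponential polynomials, and that the localizations of this ring at the points of $\CC^n$ are regular and excellent. We prove the elimination theorem for linear systems of partial difference-differential equations with constant coefficients and arbitrary delays. It holds exactly for entire functions of exponential type, and up to closure for smooth functions. We also show that the ring is not coherent when $n\geq 2$. The main tool is the Ax-Schanuel theorem.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
In the 1960s, Ehrenpreis, Malgrange and Palamodov determined the range of a matrix $R$ of differential operators with constant coefficients \cite{Ehr}\cite{Hor}. The system $Ru=v$ has a smooth solution on $\RR^n$ if and only if $Qv=0$ for every row $Q$ of such operators with $QR=0$. This is part of their fundamental principle. It implies that unknowns can be eliminated: the image of the solution space of one system under a differential operator is the solution space of another. The algebraic input is the flatness of holomorphic germs over polynomials.

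If translations are allowed along with derivatives, the symbols become exponential polynomials, and flatness fails already in one variable. For instance, the system
$$u'(x)=v_1(x),\qquad u(x+1)-u(x)=v_2(x)$$
has the compatibility condition $v_2(x)=\int_x^{x+1}v_1$, which involves the symbol $(e^z-1)/z$. One is thus led to the ring of all entire quotients of exponential polynomials. For one variable and commensurate delays, Gluesing-Luerssen \cite{GL} proved that this ring is a B\'ezout domain and based a theory of delay systems on this fact. The elimination problem for incommensurate delays was posed by Gluesing-Luerssen, Vettori and Zampieri \cite{GVZ}. Bourl\`es and Oberst \cite{BO} solved it in one variable for analytic signals. They studied the problem in several variables, and singled out as open problems the coherence of the ring of operators and the extension of the theory to smooth signals.

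In this paper, we prove elimination in any number of variables and for arbitrary delays. We answer the coherence question negatively in every dimension $n\geq 2$.

\subsection{Statement of results}
Let $k$ be a subfield of $\CC$. Let $\OO$ be the ring of entire functions of $z=(z_1,\dots,z_n)$, and let $\OO_a$ be the ring of holomorphic germs at $a\in\CC^n$. Let
$$E=\CC[z][e^{\lambda\cdot z}:\lambda\in k^n],\qquad H=\OO\cap\Frac(E).$$
Let $H_a$ be the localization of $H$ at the ideal of functions vanishing at $a$. The rings $E$ and $H$ are not Noetherian for $n\geq1$.

\begin{thm}\label{main}
For every $a\in\CC^n$, the ring $\OO_a$ is faithfully flat over $H_a$. The ring $H_a$ is an excellent regular local ring of dimension $n$.
\end{thm}

\begin{cor}\label{null}
The sheaf of holomorphic relations between the rows of a matrix over $H$ is generated by the relations with coefficients in $H$. For any ideal $I$ of $H$, the full ideal sheaf of the zero set of $I$ is generated by the radical of $I$ in $H$.
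\end{cor}

We consider two spaces of functions of $x=(x_1,\dots,x_n)$. The first is the space $\Exp$ of entire functions of exponential type. It is identified with the dual of the Fr\'echet space $\OO$ by $\mu\mapsto\langle\mu,e^{x\cdot z}\rangle$, so it is an $\OO$-module. The second is $C^\infty(\RR^n)$. When $k\subset\RR$, each $h\in H$ is the Laplace transform $\langle\mu_h,e^{x\cdot z}\rangle$ of a distribution $\mu_h$ with compact support (see Section \ref{division}), and $h$ acts by $(hu)(x)=\langle\mu_h,u(x+\cdot)\rangle$. On both spaces $z_i$ acts as $\partial/\partial x_i$ and $e^{\lambda\cdot z}$ acts as translation by $\lambda$.

\begin{thm}\label{elim}
Let $P$ be an $m\times q$ matrix and $R$ an $r\times q$ matrix over $H$. Let $N$ be the module of rows $Q\in H^r$ such that $QR\in H^mP$. For a space $\mathcal S$ as above, consider the inclusion
$$\{Ru: u\in\mathcal S^q,\ Pu=0\}\subset\{v\in\mathcal S^r: Qv=0\text{ for all }Q\in N\}.$$
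\begin{enumerate}
\item If $\mathcal S=\Exp$, then the two sets are equal.
\item If $k\subset\RR$ and $\mathcal S=C^\infty(\RR^n)$, then the second set is the closure of the first.
\end{enumerate}
\end{thm}

Taking $P=0$, we obtain the compatibility conditions of an inhomogeneous system.

\begin{cor}\label{fund}
A vector $v\in\Exp^r$ lies in $R\Exp^q$ if and only if $Qv=0$ for all $Q\in H^r$ with $QR=0$. If $k\subset\RR$, the same equations define the closure of $R\,C^\infty(\RR^n)^q$.
\end{cor}

No arithmetic condition is imposed on the delays or the coefficients. For this reason the closure cannot be omitted in the smooth case. Indeed, if $\alpha$ is a Liouville number, the operator $\partial/\partial x_2-\alpha\,\partial/\partial x_1$ does not have closed range on smooth $\ZZ^2$-periodic functions.

It is also necessary to allow infinitely many equations. Recall that a ring is \emph{coherent} if the module of relations between any finitely many of its elements is finitely generated.

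\begin{thm}\label{coh}
If $n\geq2$, then $H$ is not coherent. Moreover, there is a $3\times1$ matrix $R$ over $E$ such that the sets described in Corollary \ref{fund} cannot be defined by finitely many equations over $H$.

If $n=1$, then $H$ is coherent if and only if any two coprime elements of $E$ have only finitely many common zeros.
\end{thm}

The last condition is Shapiro's conjecture \cite{Sha}, with polynomial coefficients allowed. We do not decide it. See \cite{DE} for the relation between Shapiro's and Schanuel's conjectures.

\subsection{Some literature on quotients and ideals of exponential polynomials}
Ritt \cite{Rit} proved that an entire quotient of exponential sums in one variable is an exponential sum. Berenstein and Dostal \cite{BD} proved that an entire quotient of exponential polynomials in several variables is an exponential polynomial divided by a polynomial. Corollary \ref{null} is an analogue of these results for systems of linear equations. Berenstein and Yger \cite{BY86}\cite{BY95} studied ideals generated by exponential polynomials in the Paley-Wiener algebra, under hypotheses on the dimension, the frequencies or the zero set. Our Section \ref{division} is a variant of the division and interpolation theory of Berenstein and Taylor \cite{BT}.

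Faithful flatness implies $H_a=\OO_a\cap\Frac(E)$. The intersection of a power series ring with a field containing the polynomials is Noetherian in dimension two by a theorem of Valabrega, but need not be in higher dimension. Heinzer, Rotthaus and Wiegand \cite{HRW} give an account of such rings and of the role of flatness in their study.

\subsection{Strategy}
An ideal of exponential polynomials defines an algebraic variety, which one intersects with the graph of an exponential map. Flatness can fail only where this intersection is not transverse. In Section \ref{ax}, we use the theorem of Ax \cite{Ax} to show that a non-transverse prime contains a square system with non-zero Jacobian in some of the linear coordinates. Extracting such systems from derivations is an idea from the theory of exponential algebraicity, see Kirby \cite{Kir}. On an irreducible analytic germ, the system forces a linear function to be constant. Since $H$ is closed under division by linear factors, we can restrict to the corresponding hyperplane. The primes which become transverse after such restrictions will be called good. Theorem \ref{main} then follows by induction on the primes of $\OO_a$.

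The first part of Theorem \ref{elim} is a consequence by duality. The second part requires growth conditions. In Section \ref{division}, we prove two division lemmas using Skoda's theorem \cite{Sko}. In Section \ref{pw}, we show that the Paley-Wiener algebra is flat at every good prime, and that the good primes detect all proper closed ideals. We complete the proofs in Section \ref{proofs}.

\section{Ax-Schanuel and the primes of the ring of entire quotients}\label{ax}

An \emph{affine form} is a function $\lambda\cdot z-c$ with $\lambda\in k^n\setminus\{0\}$ and $c\in\CC$. A \emph{change of coordinates} is a map $z\mapsto Gz+b$ with $G\in GL_n(k)$ and $b\in\CC^n$. The affine forms in a proper ideal, together with $0$, form a $k$-vector space. After a change of coordinates it has a basis $z_1,\dots,z_j$.

Write $\partial_i=\partial/\partial z_i$. These derivations preserve $E$ and $H$. Let $B$ be a ring on which they act, and let $\mf p$ be a prime of $B$. The \emph{rank} of a subset $T\subset\mf p$ is the rank of the matrix $(\partial_if)_{i\leq n,\,f\in T}$ over $\Frac(B/\mf p)$. Any $c$ elements of rank $c$ are linearly independent in $\mf pB_{\mf p}/\mf p^2B_{\mf p}$. If $B_{\mf p}$ is regular, they are therefore part of a regular system of parameters. In particular $\rank\mf p\leq\hgt\mf p$ in that case.

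For a finitely generated subgroup $\Lambda\subset k^n$, let $E_\Lambda=\CC[z][e^{\lambda\cdot z}:\lambda\in\Lambda]$. This is a Laurent polynomial ring over $\CC[z]$, and $E$ is a free $E_\Lambda$-module.

\begin{thm}[{\cite[Theorem 3]{Ax}}]\label{Ax}
Let $\mathcal D$ be a set of derivations of a field $K$ of characteristic zero, with common field of constants $K_0$. Let $y_i\in K$ and $w_i\in K^\times$, $1\leq i\leq s$, satisfy $Dw_i=w_iDy_i$ for all $D\in\mathcal D$. If the $y_i$ are $\QQ$-linearly independent modulo $K_0$, then
$$\trd_{K_0}K_0(y,w)\geq s+\rank(Dy_i)_{D,i}.$$
\end{thm}

\begin{definition}
A \emph{non-degenerate system} in a prime $\mf p$ of $E$ consists of elements $g_1,\dots,g_e\in\mf p$, with $e\geq1$, which after a change of coordinates depend only on $z_1,\dots,z_e$ and satisfy $\det(\partial_ig_l)_{i,l\leq e}\notin\mf p$.
\end{definition}

An affine form in $\mf p$ is such a system, with $e=1$.

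\begin{lemma}\label{transverse}
Let $\mf p$ be a prime of $E$ containing no non-degenerate system. Then for every $\Lambda$, the rank of the prime $\mf p\cap E_\Lambda$ equals its height.
\end{lemma}

\begin{proof}
Let $\rho$ be the rank and $h$ the height, and let $d$ be the rank of $\Lambda$. The field $K=\Frac(E_\Lambda/\mf p\cap E_\Lambda)$ has transcendence degree $n+d-h$ over $\CC$. Let $w^\lambda$ be the image of $e^{\lambda\cdot z}$ in $K$, and put
$$\omega_\lambda=\mathrm dw^\lambda/w^\lambda-\mathrm d(\lambda\cdot z)\in\Omega_{K/\CC}\qquad(\lambda\in\Lambda).$$
Let $\mathcal D$ be the space of $\CC$-derivations of $K$ annihilating all $\omega_\lambda$. An element $D\in\mathcal D$ is determined by $(Dz_i)\in K^n$. A vector $(v_i)$ arises in this way if and only if $\sum v_i\partial_if=0$ in $K$ for all $f\in\mf p\cap E_\Lambda$. Hence $\dim\mathcal D=n-\rho$, and the $\omega_\lambda$ span a space of dimension $d-h+\rho$.

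Let $K_0$ be the field of constants of $\mathcal D$. Let $\Lambda_0=\{\lambda\in\Lambda:\lambda\cdot z\in K_0\}$, and let $d_0$ be its rank. Apply Theorem \ref{Ax} to $y_i=\lambda_i\cdot z$ and $w_i=w^{\lambda_i}$, where the $\lambda_i$ form a basis of $\Lambda/\Lambda_0$. The elements of $\mathcal D$ which kill all $y_i$ vanish on $K_0(y,w)$, so the dimension of their space is at most $\trd_{K_0(y,w)}K$. Adding the two inequalities gives $\trd_{K_0}K\geq d-d_0+n-\rho$, that is,
\begin{equation}\label{const}
\trd_{\CC}K_0\leq d_0-h+\rho.
\end{equation}
If $d_0=0$, then $\rho\geq h$ and we are done.

Suppose $d_0>0$. Change coordinates linearly so that $\Lambda_0$ spans $k^e\times\{0\}$, where $e\geq1$. Then
$$K_1:=\CC(z_1,\dots,z_e,\,w^\lambda:\lambda\in\Lambda_0)\subset K_0.$$
Since $\omega_\lambda$ is additive in $\lambda$, the forms $\omega_\lambda$ with $\lambda\in\Lambda_0$ span a space of dimension at least $(d-h+\rho)-(d-d_0)$. By (\ref{const}) this is at least $\trd_\CC K_1$, so they span $\Omega_{K_1/\CC}$. Apply the first paragraph to $\Lambda_0$ and the variables $z_1,\dots,z_e$. It shows that $\mf p\cap\CC[z_1,\dots,z_e][e^{\lambda\cdot z}:\lambda\in\Lambda_0]$ has rank $e$. Thus $\mf p$ contains a non-degenerate system, a contradiction.
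\end{proof}

\begin{lemma}\label{germ}
Let $\mf Q$ be a prime of $\OO_a$. If $\mf Q\cap E$ contains a non-degenerate system in the variables $z_1,\dots,z_e$, then $z_1-c\in\mf Q$ for some $c\in\CC$.
\end{lemma}

\begin{proof}
Let $Y$ be a representative, with connected smooth locus, of the irreducible germ defined by $\mf Q$. The $g_l$ vanish on $Y$, and their Jacobian is non-zero on a dense open subset of $Y$. Hence $\mathrm dz_1=0$ on the smooth locus of $Y$. So $z_1$ is constant on $Y$, and we apply the analytic Nullstellensatz.
\end{proof}

\begin{lemma}\label{denominator}
Every element of $H$ has the form $f/L$, where $f\in E$ and $L$ is a product of affine forms.
\end{lemma}

\begin{proof}
By the theorem of Berenstein and Dostal quoted above, it has the form $f/L$ with $L$ a polynomial and $f$ an exponential polynomial with complex frequencies. The domain of all such exponential polynomials is graded by $\CC^n/k^n$, with $E$ in degree zero. Since $f\in\Frac(E)$, it follows that $f\in E$, say $f\in E_\Lambda$.

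We may assume that no irreducible factor $L_0$ of $L$ divides $f$ in $E_\Lambda$. Let $a$ be a smooth point of $\{L_0=0\}$, and let $\mf Q=L_0\OO_a$. The prime $\mf Q\cap E_\Lambda$ contains $L_0$ and $f$, so its height is at least two. Its rank is at most one. By Lemmas \ref{transverse} and \ref{germ}, $\mf Q$ contains an affine form, and $L_0$ is a constant multiple of it.
\end{proof}

Write $H^{(j)}$ for the ring $H$ in $j$ variables, with $H^{(0)}=\CC$.

\begin{lemma}\label{restriction}
The sequence $z_1,\dots,z_j$ is regular in $H$, and restriction to its zero set identifies $H/(z_1,\dots,z_j)$ with $H^{(n-j)}$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $j=1$. Write $h\in H$ as $f/(z_1^sL)$, where $f\in E$ and $L$ is a polynomial not divisible by $z_1$. On $\{z_1=0\}$ we have $Lh=\partial_1^sf/s!$, so $h$ restricts to an element of $H^{(n-1)}$. Restriction is onto, since $H^{(n-1)}\subset H$. If $h$ restricts to zero, then $h/z_1\in H$.
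\end{proof}

\begin{definition}\label{good}
A prime $\mf q$ of $H$ is \emph{good} if, after a change of coordinates, the following holds for some $0\leq j\leq n$. We have $z_1,\dots,z_j\in\mf q$, and $\mf q\cap E'$ contains no non-degenerate system. Here $E'$ denotes the ring $E$ in the variables $z'=(z_{j+1},\dots,z_n)$.
\end{definition}

In this situation the affine forms in $\mf q$ are the non-zero $k$-linear combinations of $z_1,\dots,z_j$. If $\mf Q$ is a prime of $\OO_a$, then $\mf Q\cap H$ is good. To see this, take $z_1,\dots,z_j$ to be a basis of the affine forms in $\mf Q$ and apply Lemma \ref{germ}.

\begin{lemma}\label{parameters}
If $\mf q$ is good, then the maximal ideal of $H_{\mf q}$ is generated by an $H_{\mf q}$-regular sequence $t_1,\dots,t_c\in\mf q$ of rank $c$.
\end{lemma}

\begin{proof}
Put $\mf p=\mf q\cap E'$. It contains no affine form, so Lemmas \ref{denominator} and \ref{restriction} give $H_{\mf q}/(z_1,\dots,z_j)=E'_{\mf p}$. Choose $f_1,\dots,f_h\in\mf p$ of rank $h=\rank\mf p$. Let $\Lambda$ be large enough that they lie in $E'_\Lambda$. By Lemma \ref{transverse}, the prime $\mf p\cap E'_\Lambda$ has height $h$. So the $f_i$ form a regular system of parameters of the localization of $E'_\Lambda$ at this prime. Passing to the union over $\Lambda$, they form a regular sequence generating the maximal ideal of $E'_{\mf p}$. Take $t=(z_1,\dots,z_j,f_1,\dots,f_h)$.
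\end{proof}

\begin{thm}\label{flat}
For every $a\in\CC^n$, the ring $\OO_a$ is flat over $H$, and $H_a$ is a regular local ring of dimension $n$.
\end{thm}

\begin{proof}
We show by induction on the height of a prime $\mf Q\subset\OO_a$ that $C=(\OO_a)_{\mf Q}$ is flat over $H$. Put $\mf q=\mf Q\cap H$ and $B=H_{\mf q}$. Let $t_1,\dots,t_c$ be as in Lemma \ref{parameters}. They have rank $c$ at $\mf Q$, so they form a regular sequence in the regular local ring $C$. The Koszul complex then gives $\Tor_i^B(B/(t),C)=0$ for $i\geq1$.

For $0\leq s\leq c$, let $\mathcal M_s$ be the class of $B$-modules in which every element is killed by a power of each of $t_1,\dots,t_s$. We prove by descending induction on $s$ that
\begin{equation}\label{tor}
\Tor^B_i(M,C)=0\qquad(M\in\mathcal M_s,\ i\geq1).
\end{equation}
The $t_i$ generate the maximal ideal of $B$. A module in $\mathcal M_c$ is therefore a directed union of modules of finite length, and (\ref{tor}) holds for $s=c$.

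Let $s<c$, $M\in\mathcal M_s$ and $\tau=t_{s+1}$. Every prime of $C[1/\tau]$ comes from a prime strictly contained in $\mf Q$. By the induction on the height, $C[1/\tau]$ is flat over $B$. Hence
$$\Tor_i^B(M[1/\tau],C)=\Tor_i^B(M,C[1/\tau])=0\qquad(i\geq1).$$
The kernel $M'$ and the cokernel $M''$ of $M\to M[1/\tau]$ belong to $\mathcal M_{s+1}$. The sequence $0\to M/M'\to M[1/\tau]\to M''\to0$ gives the vanishing for $M/M'$, and then it follows for $M$. This proves (\ref{tor}). The case $s=0$ says that $C$ is flat over $B$, hence over $H$.

Taking $\mf Q$ maximal, we find that the local homomorphism $H_a\to\OO_a$ is flat, hence faithfully flat. Since $\OO_a$ is Noetherian, so is $H_a$. By Lemma \ref{restriction}, its maximal ideal is generated by the regular sequence $z_1-a_1,\dots,z_n-a_n$.
\end{proof}

\section{Division with growth conditions}\label{division}

In this section and the next, we assume $k\subset\RR$. Let
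$$p(z)=|\re z|+\log(2+|z|).$$
Let $A$ be the algebra of entire functions $F$ such that $|F|\leq e^{Kp}$ for some $K$. It is stable under derivatives and changes of coordinates. By the maximum principle, an entire quotient of an element of $A$ by an affine form lies in $A$. Thus $H\subset A$ by Lemma \ref{denominator}.

By the Paley-Wiener-Schwartz theorem, the Laplace transform identifies the dual of $C^\infty(\RR^n)$ with $A$. We give $A$ the weak topology of this duality. Multiplication by a fixed element is continuous. A sequence which is bounded by a fixed $e^{Kp}$ and converges locally uniformly converges in $A$.

We use the following case of Skoda's theorem.

\begin{thm}[{\cite[Th\'eor\`eme 1]{Sko}}]\label{Skoda}
Let $\Omega\subset\CC^n$ be a pseudoconvex domain, and let $\varphi$ be plurisubharmonic on $\Omega$. Let $G$ and $\tau=(t_1,\dots,t_s)$ be holomorphic on $\Omega$, where $1\leq s\leq n$. If $\int_\Omega|G|^2|\tau|^{-(4s-2)}e^{-\varphi}<\infty$, then $G=\sum t_ih_i$ with $h_i$ holomorphic and $\int_\Omega|h_i|^2|\tau|^{-(4s-4)}e^{-\varphi}<\infty$.
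\end{thm}

\begin{lemma}\label{koszul}
Let $t_1,\dots,t_c\in A$, and let $\Delta$ be a non-zero $c\times c$ minor of their Jacobian matrix.
\begin{enumerate}
\item Let $X=A$ or $X=\OO$, and let $1\leq s\leq c$. If $F\in X[1/\Delta]$ vanishes on $\{t_1=\dots=t_s=0,\ \Delta\neq0\}$, then $F\in(t_1,\dots,t_s)X[1/\Delta]$.
\item Let $X$ be $A$, $\OO$ or $\OO/A$. The Koszul homology of $t_1,\dots,t_c$ on $X[1/\Delta]$ vanishes in positive degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Omega=\{\Delta\neq0\}$. By a \emph{weight} we mean a positive multiple of $p$ if $X=A$, and a continuous plurisubharmonic function on $\CC^n$ if $X=\OO$. Call a function on $\Omega$ \emph{moderate} if it is bounded by $|\Delta|^{-b}e^\psi$ for an integer $b\geq0$ and a weight $\psi$. The elements of $X[1/\Delta]$ are exactly the moderate holomorphic functions.

We may assume that $\Delta$ is the Jacobian of $\Phi=(t_1,\dots,t_c,z_{c+1},\dots,z_n)$. Let $D_1,\dots,D_n$ be the coordinate vector fields of $\Phi$. They have coefficients in $A[1/\Delta]$. Put $\tau=(t_1,\dots,t_s)$, $\nu=2s-1$, and
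$$G=\sum_{\alpha\in\mathbb N^s,\ |\alpha|<\nu}\frac{(-\tau)^\alpha}{\alpha!}D^\alpha F .$$
Then $G-F\in(t_1,\dots,t_s)X[1/\Delta]$. We claim that $|G|/|\tau|^\nu$ is moderate.

The first and second derivatives of $\Phi$ lie in $A$. By the quantitative inverse function theorem, there is a constant $K$ with the following property. For $z\in\Omega$, the branch of $\Phi^{-1}$ sending $\Phi(z)$ to $z$ is holomorphic on the ball of radius
$$\varepsilon(z)=|\Delta(z)|^2e^{-Kp(z)}$$
about $\Phi(z)$, and its values $\zeta$ satisfy $|\zeta-z|\leq1$ and $|\Delta(\zeta)|\geq|\Delta(z)|/2$. The function $1/\varepsilon$ is moderate, so the claim holds where $|\tau|\geq\varepsilon/2$. Suppose $0<|\tau(z)|<\varepsilon(z)/2$. The function
$$\gamma(\sigma)=F\circ\Phi^{-1}\big(\Phi(z)-\sigma(\tau(z),0)\big)$$
is holomorphic on the disc of radius $\rho=\varepsilon(z)/|\tau(z)|>2$. Its supremum there is a moderate function of $z$. We have $\gamma(1)=0$ by hypothesis, and $G(z)$ is the value at $1$ of the Taylor polynomial of $\gamma$ of degree $\nu-1$. Cauchy's estimates give $|G(z)|\leq2\rho^{-\nu}\sup|\gamma|$. This proves the claim.

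The domain $\Omega$ is pseudoconvex, and $\log|\Delta|$ is pluriharmonic on it. So Theorem \ref{Skoda} applies with $\varphi=\psi-2b\log|\Delta|$ for a suitable integer $b$ and weight $\psi$. Since $t_i\in A$, we get $G=\sum t_ih_i$ with $\int_\Omega|\Delta^bh_i|^2e^{-\psi'}<\infty$ for a weight $\psi'$. The functions $\Delta^bh_i$ are locally square integrable on $\CC^n$, so they extend to entire functions. They lie in $X$ by the mean value inequality.

(2) The differentials of the $t_i$ are independent on $\Omega$. So $t_{s+1}$ does not vanish identically on any component of $\{t_1=\dots=t_s=0\}\cap\Omega$. By (1), it is a non-zero-divisor on $X[1/\Delta]/(t_1,\dots,t_s)$ for $X=A$ and $X=\OO$. This proves the assertion for these two modules. Also by (1), the map $A[1/\Delta]/(t)\to\OO[1/\Delta]/(t)$ is injective. The long exact sequence gives the assertion for $\OO/A$.
\end{proof}

\begin{lemma}\label{discrete}
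Let $g_1,\dots,g_e\in A$ depend only on $z_1,\dots,z_e$, where $e\geq1$, and let $\Delta$ be their Jacobian. Let $\mf B$ be a closed ideal of $A$ which contains the $g_i$ and no power of $\Delta$. Then there is a proper closed ideal containing $\mf B$ and $z_1-c$ for some $c\in\CC$.
\end{lemma}

\begin{proof}
We construct functions on $\CC^e$ and regard them as functions on $\CC^n$. The letter $K$ denotes large constants. Let $Z=\{\zeta\in\CC^e: g(\zeta)=0,\ \Delta(\zeta)\neq0\}$. By Taylor's formula, the ball of radius $|\Delta(\zeta)|e^{-Kp(\zeta)}\leq1$ about $\zeta\in Z$ contains no other zero of $g$. The balls of half these radii are disjoint. Comparing volumes and enlarging $K$, we get
\begin{equation}\label{sum}
\sum_{\zeta\in Z}|\Delta(\zeta)|^{2e}e^{-Kp(\zeta)}<\infty.
\end{equation}

For $\zeta\in Z$ we have $g_l(z)=\sum_i(z_i-\zeta_i)g_{il}(z)$, where
$$g_{il}(z)=\int_0^1(\partial_ig_l)(\zeta+\sigma(z-\zeta))\,\mathrm d\sigma .$$
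Let $J_\zeta=\det(g_{il})$. Then $|J_\zeta(z)|\leq e^{K(p(z)+p(\zeta))}$ and $J_\zeta(\zeta)=\Delta(\zeta)$. By Cramer's rule, $(z_i-\zeta_i)J_\zeta\in(g)A$ for $i\leq e$. In particular $J_\zeta$ vanishes on $Z\setminus\{\zeta\}$. Choose a real unit vector $\theta$ with $\theta\cdot\re\zeta=|\re\zeta|$, and put
$$u_\zeta(z)=e^{\theta\cdot(z-\zeta)}\,\frac{1+\bar\zeta\cdot z}{1+|\zeta|^2}.$$
Then $u_\zeta(\zeta)=1$ and $|u_\zeta(z)|\leq3e^{p(z)-p(\zeta)}$.

Put $\phi_\zeta=\Delta(\zeta)^{2e}u_\zeta^bJ_\zeta$, with $b$ a large integer independent of $\zeta$. By (\ref{sum}), the series $S=\sum_\zeta\phi_\zeta$ converges in $A$. The function $\Delta^{2e+1}-S$ vanishes on $Z$. By Lemma \ref{koszul}, its product with some power of $\Delta$ lies in $(g)A\subset\mf B$. Hence $S\notin\mf B$. As $\mf B$ is closed, $\phi_\zeta\notin\mf B$ for some $\zeta\in Z$. The ideal $\{F\in A: F\phi_\zeta\in\mf B\}$ is proper and closed, and it contains $\mf B$ and $z_1-\zeta_1$.
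\end{proof}

\section{The Paley-Wiener algebra at a good prime}\label{pw}

The following lemma is a form of Matsumura's weak Jacobian condition \cite[\S40]{Mat}. We include the proof.

\begin{lemma}\label{jacobian}
Let $B$ be a regular local $\CC$-algebra on which $\partial_1,\dots,\partial_n$ act as commuting derivations. If the rank of the maximal ideal equals its height, then the same holds for every prime $\mf r$ of $B$.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_c$ be a regular system of parameters. We may assume that $\det(\partial_it_l)_{i,l\leq c}$ is a unit. Let $D_1,\dots,D_c$ be the $B$-linear combinations of $\partial_1,\dots,\partial_c$ with $D_it_l=\delta_{il}$. They commute, since their brackets are such combinations and kill the $t_l$. The image of the ring endomorphism $f\mapsto\sum_\alpha(-t)^\alpha D^\alpha f/\alpha!$ of the completion $\widehat B$ is a coefficient field $\kappa$ killed by the $D_i$. Thus $\widehat B=\kappa[[t]]$ and $D_i=\partial/\partial t_i$.

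Let $\rho$ be the rank of $(D_if)_{i\leq c,\,f\in\mf r}$ modulo $\mf r$, so that $\rho\leq\rank\mf r\leq\hgt\mf r$. There are $c-\rho$ vectors $(b_i)\in B^c$, independent modulo $\mf r$, such that $\sum b_iD_i$ preserves $\mf r$. Let $\mf P$ be a minimal prime over $\mf r\widehat B$. It lies over $\mf r$ and has the same height. In characteristic zero, a derivation preserving an ideal preserves its minimal primes. We thus get $c-\rho$ linearly independent $\kappa$-derivations of $\kappa[[t]]/\mf P$. This domain is finite over a power series ring in $c-\hgt\mf r$ variables, and a $\kappa$-derivation is determined by its values on those variables. Hence $\rho\geq\hgt\mf r$.
\end{proof}

\begin{thm}\label{pwflat}
If $\mf q$ is a good prime of $H$, then $A_{\mf q}$ and $(\OO/A)_{\mf q}$ are flat over $H$.
\end{thm}

\begin{proof}
Use the coordinates of Definition \ref{good}, and regard $H^{(j)}\otimes_\CC E'$ as a subring of $H$. By Lemma \ref{denominator}, any $h\in H$ can be written as $f/(LL')$, where $f\in E$, $L\in\CC[z_1,\dots,z_j]$ and $L'\in\CC[z]\setminus\mf q$. Write $f=\sum f_i(z_1,\dots,z_j)b_i(z')$ with the $b_i\in E'$ linearly independent over $\CC$. Each $f_i$ is a linear combination of finitely many of the functions $f(\cdot,z')$. Since $f/L$ is entire, so is $f_i/L$. Therefore $L'h\in H^{(j)}\otimes E'$.

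It follows that $H_{\mf q}$ is the directed union, over $\Lambda$, of the localizations $B$ of $H^{(j)}\otimes E'_\Lambda$ at the contraction of $\mf q$. It suffices to show that $X_{\mf q}$ is flat over each such $B$, where $X=A$ or $X=\OO/A$.

The ring $B$ is a localization of a polynomial ring over the local ring of $H^{(j)}$ at the origin. So it is a regular local ring by Theorem \ref{flat}. The quotient $B/(z_1,\dots,z_j)$ is the localization of $E'_\Lambda$ at $\mf q\cap E'_\Lambda$. By Lemma \ref{transverse}, the rank of the maximal ideal of $B$ equals its height.

Let $\mf r$ be a prime of $B$. By Lemma \ref{jacobian}, $B_{\mf r}$ has a regular system of parameters $t_1,\dots,t_c$ of rank $c$. We may take them in $H^{(j)}\otimes E'_\Lambda\subset A$. Let $\Delta\notin\mf r$ be a $c\times c$ minor of their Jacobian matrix. The module $\Tor_i^B(B/\mf r,X_{\mf q})_{\mf r}$ is a localization of the $i$-th Koszul homology of the $t_l$ on $X[1/\Delta]$. By Lemma \ref{koszul},
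\begin{equation}\label{local}
\Tor_i^B(B/\mf r,X_{\mf q})_{\mf r}=0\qquad(i\geq1).
\end{equation}

Since $B$ is regular, $X_{\mf q}$ has finite flat dimension $d$ over $B$. Suppose $d\geq1$. Using prime filtrations, we find a prime $\mf r$ with $T=\Tor_d^B(B/\mf r,X_{\mf q})\neq0$. Every $s\in B\setminus\mf r$ acts injectively on $B/\mf r$. It acts injectively on $T$ too, because $\Tor^B_{d+1}(-,X_{\mf q})=0$. Thus $T$ embeds in $T_{\mf r}$, contradicting (\ref{local}).
\end{proof}

\begin{lemma}\label{closed}
If $\mf A$ is a proper closed ideal of $A$, then $\mf A\cap H$ is contained in a good prime.
\end{lemma}

\begin{proof}
Among the proper closed ideals containing $\mf A$, choose one whose space of affine forms has the largest dimension $j$. Replace $\mf A$ by this ideal, and assume $z_1,\dots,z_j\in\mf A$. Let $\mf q$ be a minimal prime over $\mf A\cap H$. We show that it is good.

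Otherwise $\mf q\cap E'$ contains a non-degenerate system $g_1,\dots,g_e$. After a change of the coordinates $z'$, it depends only on $z_{j+1},\dots,z_{j+e}$ and has Jacobian $\Delta\notin\mf q$. By minimality of $\mf q$, there is $s\in H\setminus\mf q$ such that $sg^\alpha\in\mf A$ for all multi-indices $\alpha$ of large length. On the other hand, $\Delta^bs\notin\mf A$ for all $b\geq0$. Choose $\alpha$ of maximal length such that $\Delta^bsg^\alpha\notin\mf A$ for all $b\geq0$. For large $b$, the closed ideal
$$\mf B=\{F\in A: F\Delta^bsg^\alpha\in\mf A\}$$
contains $\mf A$ and the $g_i$, and contains no power of $\Delta$. By Lemma \ref{discrete}, some proper closed ideal contains $\mf A$ and a form $z_{j+1}-c$. This contradicts the choice of $j$.
\end{proof}

\section{Proofs of main theorems and corollaries}\label{proofs}

We use three standard consequences of Cartan's Theorem B on $\CC^n$, see \cite[Chapter VII]{Hor}. An entire vector belongs to a finitely generated submodule of $\OO^q$ if its germ at every point belongs to the module generated there. Such a submodule is closed. A set of global sections generating a coherent subsheaf of a free sheaf spans a dense submodule of its module of global sections.

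\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{flat}, only excellence remains. By \cite[Theorem 102]{Mat}, a regular local $\CC$-algebra of dimension $n$ with residue field $\CC$ is excellent if it has elements $z_1,\dots,z_n$ and $\CC$-derivations $\partial_1,\dots,\partial_n$ with $\partial_iz_l=\delta_{il}$. This applies to $H_a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{null}]
The first assertion holds because kernels commute with the flat base change $H\to\OO_a$. For the second, let $J$ be the radical of $I$. The ring $H_a/JH_a$ is reduced and excellent, so its completion is reduced. Both $H_a$ and $\OO_a$ have completion $\CC[[z-a]]$. Hence $\OO_a/J\OO_a$ has the same completion as $H_a/JH_a$, and is reduced. The ideal sheaf generated by $J$ is coherent, being generated by global sections. We conclude by the analytic Nullstellensatz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elim} and Corollary \ref{fund}]
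(1) Let $S$ be the $(m+r)\times q$ matrix formed by the rows of $P$ and $R$. The map $\OO^{m+r}\to\OO^q$, $F\mapsto FS$, has closed range. Its transpose is $S:\Exp^q\to\Exp^{m+r}$. By the closed range theorem for Fr\'echet spaces, $S\Exp^q$ is the annihilator of $\{F\in\OO^{m+r}:FS=0\}$. By Corollary \ref{null}, the relations with coefficients in $H$ span a dense submodule of this kernel. Hence $w\in S\Exp^q$ if and only if $Fw=0$ for all $F\in H^{m+r}$ with $FS=0$. The last $r$ entries of these relations form exactly the module $N$. Taking $w=(0,v)$ gives the assertion.

(2) The second set is closed. Let $F\in A^r$ be a functional vanishing on the first set. By the Hahn-Banach theorem, it suffices to show that $F$ vanishes on the second. This will follow from $F\in\ol{AN}$.

The kernel of $P$ on $C^\infty(\RR^n)^q$ is the annihilator of $A^mP$, and $FR$ vanishes on this kernel. So $FR\in\ol{A^mP}$. By Krull's intersection theorem, the submodule $\OO_a^mP\subset\OO_a^q$ is defined by linear conditions on finite jets at $a$. Each such condition is continuous on $A^q$, since $\partial^\alpha G(a)$ is the pairing of $G\in A$ with $x^\alpha e^{a\cdot x}$. Thus the germ of $FR$ lies in $\OO_a^mP$ for all $a$, and so $FR\in\OO^mP$.

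Put $M=H^q/H^mP$. We have shown that the class of $FR$ in $M\otimes_HA$ maps to zero in $M\otimes_H\OO$. It therefore comes from $\Tor_1^H(M,\OO/A)$. Let $\mf q$ be a good prime. Since $(\OO/A)_{\mf q}$ is flat by Theorem \ref{pwflat}, the class of $FR$ in $M\otimes_HA_{\mf q}$ is zero. By the definition of $N$, the matrix $R$ induces an injection $H^r/N\to M$. Since $A_{\mf q}$ is flat, the class of $F$ in $(H^r/N)\otimes_HA_{\mf q}$ is zero too. Hence $sF\in AN$ for some $s\in H\setminus\mf q$.

Now consider the closed ideal $\mf A=\{G\in A:GF\in\ol{AN}\}$. We have just seen that $\mf A\cap H$ is contained in no good prime. By Lemma \ref{closed}, $\mf A=A$, so $F\in\ol{AN}$.

Corollary \ref{fund} is the case $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coh}]
First let $n\geq2$. Let $R$ be the column with entries
$$f_1=e^{z_1}-1,\qquad f_2=e^{z_2}-1,\qquad f_3=2\pi iz_2-z_1^2 .$$
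They vanish at the points $a_{l,b}=(2\pi il,\,2\pi il^2,\,b)$, where $l\in\ZZ$ and $b\in\CC^{n-2}$. The polynomial $f_3$ lies in the ideal $(z_1-2\pi il,\,z_2-2\pi il^2)$. So there is a relation $Q^{(l)}\in H^3$ between the $f_i$ whose last entry is
$$Q^{(l)}_3=\frac{f_1f_2}{(z_1-2\pi il)(z_2-2\pi il^2)}.$$
We have $Q_3^{(l)}(a_{l,b})=1$.

Let $\mathcal F\subset H^3$ be any finite set of relations. By Lemma \ref{denominator}, there is a product $L$ of affine forms with $L\mathcal F\subset E^3$. The ring $E/(f_1,f_2)$ is the group algebra of $k^n/\ZZ^2$ over $\CC[z]$, so $f_3$ is a non-zero-divisor in it. Hence $LQ_3\in(f_1,f_2)E$ for all $Q\in\mathcal F$. Choose $b$ outside the zeros of those factors of $L$ which involve neither $z_1$ nor $z_2$. A line meets a parabola in at most two points, so $L(a)\neq0$ for some $a=a_{l,b}$. Then $Q_3(a)=0$ for all $Q\in\mathcal F$. Thus $Q^{(l)}$ is not in the module generated by $\mathcal F$, and $H$ is not coherent.

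Moreover, the vector $v=(0,0,e^{a\cdot x})$ satisfies $Qv=0$ for $Q\in\mathcal F$, while $Q^{(l)}v\neq0$. Any row over $H$ which annihilates the range of $R$ is a relation, as one sees by applying $R$ to exponentials. So no finite set of equations defines the sets in Corollary \ref{fund}.

Now let $n=1$. Let $\widetilde E$ be the ring obtained from $E$ by inverting the non-zero polynomials. It contains $H$ and is flat over each of the factorial rings $E_\Lambda$. Elements $f,g\in E_\Lambda$ are coprime in $E$ if and only if they are coprime in $E_\Lambda$, since the equality $(f)\cap(g)=(fg)$ is preserved by flat extension.

Suppose that coprime $f,g\in E$ have infinitely many common zeros. Every relation between them over $H$ has the form $h(g,-f)$ with $h\in\widetilde E$, and $h$ has finitely many poles. Every common zero $a$ gives a relation with $h=1/(z-a)$. So the relations are not finitely generated.

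Conversely, suppose that coprime elements always have finitely many common zeros. Let $Z$ be the module of relations between $f_1,\dots,f_s\in H$, not all zero. Multiplying by a common factor, we may assume that the $f_i$ lie in some $E_\Lambda$ and have no common divisor. Two general $\CC$-linear combinations of them are then coprime, so they have finitely many common zeros. Let $Z_0\subset Z$ be the finitely generated submodule spanned by the relations over $E_\Lambda$. By flatness of $\widetilde E$, every element of $Z/Z_0$ is killed by a non-zero polynomial. The ideals $(z-a)H$ are maximal, so
$$Z/Z_0=\bigoplus_{a\in\CC}(Z/Z_0)\otimes_HH_a .$$
Each summand has finite length, since $H_a$ is a discrete valuation ring. The module $Z_0$ contains the Koszul relations, so every $f_i$ kills $Z/Z_0$. Only the common zeros of the $f_i$ therefore contribute to the sum, and $Z$ is finitely generated.
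\end{proof}

\end{document}
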